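\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\allowdisplaybreaks

\begin{document}

\title{Property Rights for Efficient Trade\\ under Ex Post Individual Rationality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask whether property rights can be assigned so that agents with independent private values trade efficiently, with no subsidy, and with no agent ever ending up worse off than she started. If participation only has to be attractive on average over the other agents' types, the answer is known to be yes in every environment. Under {\em ex post} individual rationality (IR), the closest existence theorem is for a single asset, equal shares and identically distributed values.

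We answer the question for arbitrary asymmetric and multi-dimensional priors. In every exchange economy with gross substitutes, there is a lottery over initial endowments from which the efficient allocation can be reached by a mechanism that is Bayesian incentive compatible, exactly budget balanced at every profile, and ex post IR. The same holds in every problem with two agents, whatever their valuations. For a single asset we give the ownership shares in closed form. The proof treats the realized gains from trade as an item to be allocated, applies a weighted form of Border's theorem, and chooses the reference types for information rents after the weights are given.

The assumptions cannot simply be dropped. We exhibit an economy with three agents and complementary goods, and a public project with three agents, in which no assignment of property rights works. The universal possibility theorem for interim IR therefore extends to ex post IR for two agents and fails for three.
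\end{abstract}

\section{Introduction}

We study $n$ agents who must choose an outcome, for example a reallocation of the goods that they own. Their values are private and independent, and utility is quasi-linear. Property rights are described by a {\em status quo}, a lottery over outcomes that is fixed before the types are drawn. For a single asset, this is a vector of ownership shares. We want a mechanism that is efficient, Bayesian incentive compatible (BIC), budget balanced at every profile, and ex post IR with respect to the status quo. We call the status quo {\em workable} if such a mechanism exists.

Sole ownership is in general not workable, even if IR is weakened to its interim form \cite{MS83}. Cramton, Gibbons and Klemperer \cite{CGK87} showed that shared ownership can remove this obstacle, and Segal and Whinston \cite{SW11} showed that some status quo removes it in every environment. These results guarantee only interim IR. An agent may be told to sell her share for less than it is worth to her, or to pay for a trade in which she takes no part. Whether such losses can always be avoided has, to our knowledge, remained open even for one asset and asymmetric partners.

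We prove that a workable status quo exists in every exchange economy with gross substitutes (Theorem~\ref{thm:gs}) and in every environment with two agents (Theorem~\ref{thm:two}). The priors need only have finite means. In three cases we can name the status quo: a single asset (Theorem~\ref{thm:asset}), goods that nobody owns (Theorem~\ref{thm:auction}), and rent division among i.i.d.\ agents (Corollary~\ref{cor:rent}). In contrast with the interim theory, there are environments with three agents in which no status quo is workable (Theorem~\ref{thm:no}).

To see where the difficulty lies, recall the argument for interim IR. Efficiency and BIC determine each agent's interim utility up to a constant. One locates her lowest utility type, gives it zero, and checks a single inequality: the expected rents must not exceed the expected gains from trade. The transfers of d'Aspremont and G\'erard-Varet \cite{AGV79} then balance the budget at every profile.

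That last step moves money between profiles, and it is the source of the ex post losses. Under ex post IR, the rents of any set of types must be paid from the gains at profiles where one of those types is present. The single inequality becomes a family of Border inequalities. Exact budget balance adds a second difficulty, because leftover money must be returned without changing anyone's incentives.

Our approach comes from Tang and Wang \cite{TW16}, who study revenue maximization with two negatively correlated items. They state Border's theorem with arbitrary weights on types. They also leave the lowest utility type as a free parameter, and choose it only at the end. We use both ideas. The weighted inequalities are affine in the status quo, so we may choose a different status quo for each system of weights. We may also choose different {\em anchors}, which play the role of the lowest utility types. With suitable anchors, every weighted inequality follows from one {\em exchange inequality} that does not involve the prior. We then derive that inequality from the substitutes condition.

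\subsection{Related work}

The closest work is by Galavotti, Muto and Oyama \cite{GMO11}. They impose the same four requirements on the dissolution of a partnership that owns one asset. They give a sufficient condition and verify it for equal shares and symmetric distributions. They also allow interdependent values, which we do not. For private values, we give a necessary and sufficient condition, and we prove existence without symmetry and with many goods. Gresik \cite{Gre91} studies ex post IR in second-best bilateral trade, and Pommey \cite{Pom20} studies dissolution with ex post cash constraints and interim IR.

For interim IR, the theorem of \cite{CGK87} was extended to public goods by Neeman \cite{Nee99}, and to general environments by Schweizer \cite{Sch06} and by Segal and Whinston \cite{SW11}. The case of our exchange inequality that involves all agents is essentially the argument of the last two papers. Ex post IR leads us to require it for every subset of agents. The status quo of \cite{SW11}, the expected efficient allocation, need not be workable even for two partners (Section~\ref{sec:sw}). Shares that equalize the lowest utility types are known from the interim theory \cite{FS12,LW19}. What is new in Theorem~\ref{thm:asset} is that they permit ex post IR.

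Recent work fixes the ownership and approximates the gains from trade. Half of the first best is attainable with interim IR in bilateral trade \cite{LQRW26} and in multi-dimensional markets \cite{BCWWX26}. A constant fraction is attainable with ex post IR and no ex post deficit in single-dimensional matching markets \cite{BRTW26}. We choose the ownership and obtain the whole first best.

With dominant strategies, efficiency and exact budget balance are in general incompatible \cite{GL79}, and redistribution mechanisms return only part of the VCG revenue \cite{GC09,Mou09}. Theorem~\ref{thm:auction} shows that under BIC the budget can be balanced exactly while ex post IR is kept.

\section{Setting}

There are $n\ge 2$ agents and a finite set $X$ of outcomes. The type of agent $i$ is a valuation $t_i\in\mathbb{R}^X$. For a lottery $r\in\Delta(X)$, we write $t_i(r)$ for its expected value. Types are independent. The distribution of $t_i$ has a finite mean and support $T_i$, and $T=\prod_iT_i$. All functions are Borel measurable.

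A mechanism maps each report profile $t\in T$ to an outcome or lottery $x(t)$ and to payments $p_i(t)$. Given a status quo $r\in\Delta(X)$, the gain of a truthful agent is
$$u_i(t)=t_i(x(t))-p_i(t)-t_i(r).$$

\begin{definition}
A status quo $r$ is {\em workable} if some mechanism has all of the following properties.
\begin{itemize}
\item Efficiency: $x(t)$ maximizes $\sum_it_i(x)$ for every $t\in T$.
\item BIC: truthful reporting is optimal for every type, in expectation over the other agents' truthful reports.
\item Budget balance: $\sum_ip_i(t)=0$ for every $t\in T$.
\item Ex post IR: $u_i(t)\ge0$ for every $i$ and every $t\in T$.
\end{itemize}
\end{definition}

Ex post IR compares the outcome with $t_i(r)$, the value of the agent's property right before the lottery is drawn. It is the usual constraint on truthful agents. We do not impose the stronger veto constraint of \cite{CJ09}, under which an agent may both lie and then withdraw.

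Define the optimal welfare and the gains from trade by
$$W(t)=\max_{x\in X}\sum_it_i(x),\qquad G_r(t)=W(t)-\sum_it_i(r).$$
These are defined for all valuations, including those outside $T$. The function $G_r(t)$ is nonnegative, convex and Lipschitz in $t$, and affine in $r$.

\begin{definition}\label{def:div}
A {\em division} for $r$ is a list of functions $u_i:T\to\mathbb{R}$ such that, for some constants $c_i$,
\begin{align}
&u_i(t)\ge0,\qquad \sum_iu_i(t)=G_r(t) &&\text{for all } t\in T,\label{eq:d1}\\
&\E_{t_{-i}}[G_r(t)-u_i(t)]=c_i &&\text{for all } i \text{ and } t_i\in T_i.\label{eq:d2}
\end{align}
\end{definition}

Condition (\ref{eq:d2}) says that no agent's report affects the expected total gain of the others.

\begin{lemma}\label{lem:div}
If $r$ has a division, then $r$ is workable. The converse holds if every $T_i$ is convex.
\end{lemma}

\begin{proof}
Take an efficient rule $x$ and set
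\begin{equation}\label{eq:pay}
p_i(t)=t_i(x(t))-t_i(r)-u_i(t).
\end{equation}
Budget balance and ex post IR follow from (\ref{eq:d1}). By (\ref{eq:d2}), the expected gain of type $t_i$ from reporting $t_i'$ is
$$\E_{t_{-i}}\Big[\sum_jt_j(x(t_i',t_{-i}))-\sum_jt_j(r)\Big]-c_i.$$
By efficiency, this is largest at $t_i'=t_i$. The converse is the usual payoff equivalence argument, given in Appendix~\ref{app:conv}.
\end{proof}

\subsection{Border's theorem for the gains from trade}

A division allocates an item of size $G_r(t)$ so as to meet given interim targets. This is a reduced-form problem in the sense of Border \cite{Bor91}. As in \cite{TW16}, we state the feasibility condition with weights. In our version the whole item must be allocated, and its size depends on both the profile and the status quo.

A {\em system of weights} is a list $\mu$ of bounded functions $\mu_i:T_i\to\mathbb{R}$ with $\E[\mu_i(t_i)]=0$. We abbreviate $\mu_i(t_i)$ to $\mu_i$, write $\mu_i^+$ and $\mu_i^-$ for its positive and negative parts, and put
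$$w(\mu)=\sum_i\mu_i-\min_i\mu_i .$$

\begin{theorem}\label{thm:border}
Let $\mathcal{R}\subseteq\Delta(X)$ be nonempty, compact and convex. Some $r\in\mathcal{R}$ has a division if and only if, for every system of weights $\mu$, there is an $r\in\mathcal{R}$ with
\begin{equation}\label{eq:border}
\E[w(\mu)\,G_r(t)]\ge0.
\end{equation}
\end{theorem}

\begin{proof}
Among all $u$ that satisfy (\ref{eq:d1}), the quantity
\begin{equation}\label{eq:lag}
\sum_i\E[\mu_i\,(G_r-u_i)]
\end{equation}
is maximized by giving all of $G_r(t)$ to an agent of smallest weight. The maximum is $\E[w(\mu)G_r]$. For a division, (\ref{eq:lag}) is zero by (\ref{eq:d2}). This proves necessity.

For sufficiency, let $K$ be the set of pairs $(r,u)\in\mathcal{R}\times(L^1)^n$ that satisfy (\ref{eq:d1}) almost everywhere. This set is convex and closed. All its functions $u_i$ lie between $0$ and the integrable function $\max_{x\in X}G_x$. Hence $K$ is weakly compact, by the Dunford--Pettis theorem. Define a bounded linear map $\Gamma=(\Gamma_1,\ldots,\Gamma_n)$ by
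$$\Gamma_i(r,u)=\E\Big[\sum_{j\ne i}u_j\,\Big|\,t_i\Big]-\E\Big[\sum_{j\ne i}u_j\Big].$$
The image $\Gamma(K)$ is convex and weakly compact.

Suppose that $0\notin\Gamma(K)$. By separation, there are bounded functions $\mu_i(t_i)$ with $\sum_i\E[\mu_i\Gamma_i(r,u)]<0$ on all of $K$. Each $\Gamma_i$ has mean zero, so we may subtract constants to get $\E[\mu_i]=0$. The sum then equals (\ref{eq:lag}). Maximizing over $u$ gives $\E[w(\mu)G_r]<0$ for every $r\in\mathcal{R}$, a contradiction.

Thus some $(r,u)$ satisfies (\ref{eq:d1}) and (\ref{eq:d2}) almost everywhere. Appendix~\ref{app:null} changes $u$ on a null set so that both hold everywhere.
\end{proof}

With $\mathcal{R}=\{r\}$ and convex supports, the theorem says exactly which property rights are workable. For larger $\mathcal{R}$, the order of the quantifiers is what we will use: the status quo in (\ref{eq:border}) may depend on $\mu$, while the conclusion gives a single status quo.

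\subsection{Anchors and the exchange inequality}

An {\em anchor} for agent $i$ is any valuation $b_i\in\mathbb{R}^X$. Given $r$ and $b=(b_1,\ldots,b_n)$, let
$$\delta_i(t)=G_r(t)-G_r(b_i,t_{-i}).$$
This is the rent of type $t_i$ over her anchor in a Groves mechanism. It may be negative.

\begin{definition}
The pair $(r,b)$ satisfies the {\em exchange inequality} if $\sum_{i\in J}\delta_i(t)\le G_r(t)$ for every $t\in T$ and every set $J$ of agents. Equivalently,
\begin{equation}\label{eq:ex}
(|J|-1)\,G_r(t)\le\sum_{i\in J}G_r(b_i,t_{-i}).
\end{equation}
\end{definition}

Since $G_r\ge0$, only sets with $|J|\ge2$ need to be checked.

\begin{lemma}\label{lem:anchor}
Suppose that $(r,b)$ satisfies the exchange inequality. Fix a system of weights $\mu$ and an agent $k$. Let $D$ be the event that $\mu_j<0$ for some $j\ne k$. Then
\begin{equation}\label{eq:anchor}
\E[w(\mu)G_r]\ \ge\ \sum_{i\ne k}\E[\mu_i^+\delta_i]+\E[\one_D\,\mu_k^+\delta_k].
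\end{equation}
\end{lemma}

\begin{proof}
Let $\chi_k=\one_D$, and let $\chi_i=1$ for $i\ne k$. Each $\chi_i$ is a function of $t_{-i}$. We first claim that, at every profile,
\begin{equation}\label{eq:point}
w(\mu)\ge\sum_i\chi_i\mu_i^+-\Big(\sum_i\mu_i^--\max_i\mu_i^-\Big).
\end{equation}
If some weight is negative, then $-\min_i\mu_i=\max_i\mu_i^-$, and (\ref{eq:point}) follows from $\chi_i\le1$. Otherwise $\chi_k=0$, and the right side is $\sum_{i\ne k}\mu_i\le w(\mu)$.

For $z>0$, let $J_z=\{i:\mu_i^->z\}$. If $|J_z|\ge2$, then $D$ occurs and all $\chi_i$ equal one. So (\ref{eq:ex}) and $G_r\ge0$ give
$$(|J_z|-1)^+\,G_r(t)\le\sum_{i\in J_z}\chi_i\,G_r(b_i,t_{-i})$$
for every $z>0$. Integrating over $z$,
$$\Big(\sum_i\mu_i^--\max_i\mu_i^-\Big)G_r(t)\le\sum_i\mu_i^-\chi_i\,G_r(b_i,t_{-i}).$$
Together with (\ref{eq:point}), this yields
$$w(\mu)G_r(t)\ge\sum_i\chi_i\big(\mu_i^+G_r(t)-\mu_i^-G_r(b_i,t_{-i})\big).$$
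Take expectations. The factor $\chi_iG_r(b_i,t_{-i})$ is independent of $t_i$, and $\E[\mu_i^-]=\E[\mu_i^+]$. We may therefore replace $\mu_i^-$ by $\mu_i^+$, which gives (\ref{eq:anchor}).
\end{proof}

\section{Warm-up: the single asset case}

Here the outcome is the owner of one asset, and a type is a number $t_i$ with distribution function $F_i$. A status quo is a vector of shares, and $G_r(t)=\max_it_i-\sum_ir_it_i$.

Let $Q_i(s)=\prod_{j\ne i}F_j(s)$. In a division, the interim gain of agent $i$ has slope $Q_i(s)-r_i$, so her lowest utility type is where $Q_i$ crosses $r_i$. We choose the shares so that this type is the same for everyone. The sum $\sum_iQ_i$ is right-continuous and increases from $0$ to $n$. Let
$$t^*=\min\Big\{s:\sum_iQ_i(s)\ge1\Big\}.$$
There is then a vector of shares with
\begin{equation}\label{eq:shares}
Q_i(t^*-)\le r_i\le Q_i(t^*)\quad\text{for all } i,\qquad\sum_ir_i=1.
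\end{equation}
For continuous distributions it is simply $r_i=\prod_{j\ne i}F_j(t^*)$.

\begin{theorem}\label{thm:asset}
Any shares that satisfy (\ref{eq:shares}) are workable.
\end{theorem}

\begin{proof}
We check (\ref{eq:border}) for an arbitrary system $\mu$. For $s\in\mathbb{R}$, let $\beta_i^s=\one\{t_i>s\}$. Then $G_r(t)=\int G_r(\beta^s)\,ds$. It suffices to fix $s$, write $\beta=\beta^s$, and show that $\E[w(\mu)G_r(\beta)]\ge0$.

Let $\nu_i(\beta_i)=\E[\mu_i\mid\beta_i]$, with $\nu_i=0$ at a value of probability zero. The function $w$ is convex and the types are independent. By conditional Jensen's inequality,
$$\E[w(\mu)G_r(\beta)]\ge\E[w(\nu)G_r(\beta)].$$
We bound the right side by applying Lemma~\ref{lem:anchor} to the partnership with binary types $\beta_i$. All agents get the same anchor $a$, where $a=0$ if $s\ge t^*$ and $a=1$ otherwise.

First we verify the exchange inequality. With $H=\{i:\beta_i=1\}$, the gains are $f(H)=\one\{H\ne\emptyset\}-\sum_{i\in H}r_i$. This set function is nonnegative and submodular. For $a=0$ and $a=1$ respectively,
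\begin{align*}
\sum_{i\in J}\big(f(H)-f(H\setminus\{i\})\big)&\le f(H)-f(H\setminus J)\le f(H),\\
\sum_{i\in J}\big(f(H)-f(H\cup\{i\})\big)&\le f(H)-f(H\cup J)\le f(H).
\end{align*}

Next, (\ref{eq:shares}) gives $\E[\delta_i\mid\beta_i]=(\beta_i-a)(Q_i(s)-r_i)\ge0$. Hence $\E[\nu_i^+\delta_i]\ge0$ for every $i$. It remains to choose $k$ so that the last term of (\ref{eq:anchor}) is nonnegative.

If some agent $k$ has $\nu_k(1-a)\le0$, then $\nu_k^+\delta_k$ is identically zero, and we are done. Otherwise every agent has $\nu_i(1-a)>0$, and hence $\nu_i(a)<0$. Take any $k$. Outside $D$, the weight $\nu_k$ is positive only when all $n$ types equal $1-a$. At that profile $G_r=0$, so $\delta_k\le0$. Therefore $\E[\one_D\nu_k^+\delta_k]\ge\E[\nu_k^+\delta_k]\ge0$.
\end{proof}

\section{The multi-dimensional case}

With general valuations we cannot split types into binary layers. Instead we let both the anchors and the status quo depend on the weights.

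\subsection{Choosing the anchors}

\begin{theorem}\label{thm:general}
Let $\mathcal{R}\subseteq\Delta(X)$ be nonempty, compact and convex. Suppose that for every $b$ with $b_i\in\mathrm{span}(T_i)$ for all $i$, there is an $r\in\mathcal{R}$ such that $(r,b)$ satisfies the exchange inequality. Then some $r\in\mathcal{R}$ has a division, and so is workable.
\end{theorem}

\begin{proof}
Fix a system $\mu$. Let the anchor of agent $i$ be her average type under the positive part of her weight:
$$b_i=\frac{\E[\mu_i^+t_i]}{\E[\mu_i^+]}.$$
If the denominator is zero, let $b_i=0$. Take the status quo $r$ given by the hypothesis. Since $G_r$ is convex, Jensen's inequality gives
$$\E_{t_i}[\mu_i^+G_r(t_i,t_{-i})]\ge\E[\mu_i^+]\,G_r(b_i,t_{-i})$$
for every $t_{-i}$. That is, $\E_{t_i}[\mu_i^+\delta_i]\ge0$. The event $D$ in Lemma~\ref{lem:anchor} depends only on $t_{-k}$, so every term on the right of (\ref{eq:anchor}) is nonnegative. Thus (\ref{eq:border}) holds, and Theorem~\ref{thm:border} applies.
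\end{proof}

\subsection{Two agents}

The status quo that we pair with $b$ is an outcome that is {\em worst} for the anchors.

\begin{theorem}\label{thm:two}
Every environment with two agents has a workable status quo.
\end{theorem}

\begin{proof}
Given $b$, let $r\in X$ minimize $b_1+b_2$. For $t\in T$, let $x$ be efficient at $t$. Using the outcome $x$ at both profiles $(b_1,t_2)$ and $(t_1,b_2)$,
$$G_r(b_1,t_2)+G_r(t_1,b_2)\ge G_r(t)+(b_1+b_2)(x)-(b_1+b_2)(r)\ge G_r(t).$$
This is (\ref{eq:ex}) for $J=\{1,2\}$. Apply Theorem~\ref{thm:general} with $\mathcal{R}=\Delta(X)$.
\end{proof}

\subsection{Goods that nobody owns}

In a combinatorial auction, an outcome gives disjoint bundles to the agents and may leave goods unallocated. Each agent has a nonnegative value for her own bundle and value zero for the empty one.

\begin{theorem}\label{thm:auction}
In every combinatorial auction, the empty allocation is workable.
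\end{theorem}

\begin{proof}
Let $\mathcal{R}$ contain only the empty allocation $r$, so that $G_r=W$. Let $(A_1,\ldots,A_n)$ be efficient at $t$. Every $b_i\in\mathrm{span}(T_i)$ gives value zero to the empty bundle. Discarding $A_i$ shows that $W(b_i,t_{-i})\ge W(t)-t_i(A_i)$. Hence $\sum_{i\in J}\delta_i(t)\le\sum_{i\in J}t_i(A_i)\le W(t)$, and Theorem~\ref{thm:general} applies.
\end{proof}

\section{Satisfying the exchange inequality with substitutes}

In an {\em exchange economy} there is a finite set $M$ of goods. An outcome is a partition of all of $M$ among the agents, so every good has an owner in the status quo. Each agent cares only about her own bundle. We also allow the variant with {\em quotas}, in which every agent $i$ must hold a publicly fixed number of goods and these numbers sum to $|M|$. In that variant, bundles of the wrong size have value $-\infty$.

A function $g:2^M\to\mathbb{R}\cup\{-\infty\}$ is {\em M$^\natural$-concave} if, whenever $g(P)$ and $g(Q)$ are finite and $e\in P\setminus Q$, there is a set $Z\subseteq Q\setminus P$ with $|Z|\le1$ and
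$$g(P)+g(Q)\le g\big((P\setminus\{e\})\cup Z\big)+g\big((Q\setminus Z)\cup\{e\}\big).$$
The economy has {\em substitutes} if every type is M$^\natural$-concave. Without quotas, this is the gross substitutes condition of Kelso and Crawford \cite{KC82,FY03}. It covers additive and unit-demand valuations, and decreasing marginal values for identical units. With quotas of one good each, every valuation qualifies.

Our main result is the following.

\begin{theorem}\label{thm:gs}
Every exchange economy with substitutes, with or without quotas, has a workable status quo.
\end{theorem}

The proof merges the agents outside $J$ into one agent. It then splits the difference between that agent's efficient bundle and her endowment into one exchange with each member of $J$. The anchors are averages of types and need not be M$^\natural$-concave. This causes no harm, because we use the substitutes condition only for the merged agent.

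\subsection{Splitting the exchange}

We use two results of Murota.

\begin{theorem}[\cite{Mur03,Mur18}]\label{thm:murota}
\begin{enumerate}
\item[(i)] If $g_1,\ldots,g_m$ are M$^\natural$-concave, so is the function $g(B)=\max\sum_lg_l(B_l)$, where the maximum is over partitions $(B_1,\ldots,B_m)$ of $B$.
\item[(ii)] If $g$ is M$^\natural$-concave, $g(P)$ and $g(Q)$ are finite, and $I\subseteq P\setminus Q$, then there is a set $Z\subseteq Q\setminus P$ with
$$g(P)+g(Q)\le g\big((P\setminus I)\cup Z\big)+g\big((Q\setminus Z)\cup I\big).$$
\end{enumerate}
\end{theorem}

Repeating (ii) gives a valuated form of the partition exchange of Greene and Magnanti \cite{GM75}. Parts of a partition may be empty.

\begin{lemma}\label{lem:split}
Let $g$ be M$^\natural$-concave, let $g(P)$ and $g(Q)$ be finite, and let $(I_1,\ldots,I_m)$ be a partition of $P\setminus Q$, where $m\ge1$. There is a partition $(Z_1,\ldots,Z_m)$ of $Q\setminus P$ with
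$$g(P)+(m-1)g(Q)\le\sum_{l=1}^mg\big((Q\setminus Z_l)\cup I_l\big).$$
\end{lemma}

\begin{proof}
For $m=1$, take $Z_1=Q\setminus P$. For $m>1$, apply Theorem~\ref{thm:murota}(ii) to $I_1$ to obtain $Z_1$, and let $P'=(P\setminus I_1)\cup Z_1$. Then
$$g(P)+g(Q)\le g(P')+g\big((Q\setminus Z_1)\cup I_1\big),$$
so $g(P')$ is finite. Moreover $P'\setminus Q=I_2\cup\cdots\cup I_m$ and $Q\setminus P'=(Q\setminus P)\setminus Z_1$. Apply the induction hypothesis to $P'$ and $Q$, and add the two inequalities.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gs}]
We verify the hypothesis of Theorem~\ref{thm:general} with $\mathcal{R}=\Delta(X)$. Each $b_i\in\mathrm{span}(T_i)$ depends only on the bundle of agent $i$. Let $r=(R_1,\ldots,R_n)$ be an outcome that minimizes $\sum_ib_i(R_i)$.

Fix $t\in T$, an efficient outcome $(A_1,\ldots,A_n)$ at $t$, and a set $J$ of size $m\ge2$. Let $O$ be the set of the remaining agents. Let $g(B)$ be the largest welfare that they can obtain by partitioning $B$ among themselves. If $O$ is empty, then $g(\emptyset)=0$ and $g=-\infty$ elsewhere. By Theorem~\ref{thm:murota}(i), $g$ is M$^\natural$-concave. Put
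$$P=\bigcup_{j\in O}R_j,\qquad Q=\bigcup_{j\in O}A_j,\qquad I_i=P\cap A_i\quad(i\in J).$$
Then $g(P)\ge\sum_{j\in O}t_j(R_j)$ and $g(Q)\ge\sum_{j\in O}t_j(A_j)$. The sets $I_i$ partition $P\setminus Q$. Let $(Z_i)_{i\in J}$ be given by Lemma~\ref{lem:split}, and set
$$C_i=(A_i\setminus I_i)\cup Z_i.$$
Every term $g((Q\setminus Z_i)\cup I_i)$ in that lemma is finite. With quotas, this forces $|Z_i|=|I_i|$, so $C_i$ has the required size.

For each $i\in J$, consider the following outcome. Agent $i$ receives $C_i$, each other $j\in J$ keeps $A_j$, and the agents of $O$ share $(Q\setminus Z_i)\cup I_i$ optimally. It shows that
$$W(b_i,t_{-i})\ge b_i(C_i)+\sum_{j\in J\setminus\{i\}}t_j(A_j)+g\big((Q\setminus Z_i)\cup I_i\big).$$
Summing over $i\in J$ and using Lemma~\ref{lem:split},
\begin{equation}\label{eq:sumW}
\sum_{i\in J}W(b_i,t_{-i})\ge\sum_{i\in J}b_i(C_i)+(m-1)W(t)+\sum_{j\in O}t_j(R_j).
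\end{equation}
The welfare of the status quo, summed over the same $m$ profiles $(b_i,t_{-i})$, is
\begin{equation}\label{eq:sumR}
\sum_{i\in J}b_i(R_i)+(m-1)\sum_{j=1}^nt_j(R_j)+\sum_{j\in O}t_j(R_j).
\end{equation}
Subtracting (\ref{eq:sumR}) from both sides of (\ref{eq:sumW}) gives
$$\sum_{i\in J}G_r(b_i,t_{-i})\ge(m-1)G_r(t)+\sum_{i\in J}\big(b_i(C_i)-b_i(R_i)\big).$$
Finally, the sets $C_i$ partition $M\setminus P$. So giving $C_i$ to each $i\in J$ and $R_j$ to each $j\in O$ is an outcome. Since $r$ minimizes the anchors' welfare, the last sum is nonnegative. This proves (\ref{eq:ex}).
\end{proof}

\subsection{Implementation: the form of the mechanism}

The mechanism chooses the efficient outcome, compensates each agent exactly for the change from her status quo, and pays her the part $u_i(t)$ of the gains, as in (\ref{eq:pay}). Conditions (\ref{eq:d1}) and (\ref{eq:d2}) are linear in $(r,u,c)$. For finite supports, one linear program therefore finds both the status quo and the payments. Its size grows with the numbers of profiles and outcomes, and we make no claim of polynomial running time.

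Linearity also identifies the status quo in symmetric problems. In {\em rent division}, $n$ agents take one of $n$ rooms each, and their payments must sum to a fixed rent.

\begin{corollary}\label{cor:rent}
Suppose that the agents' vectors of room values are i.i.d., with arbitrary correlation across rooms. There is an efficient BIC mechanism that collects exactly the rent at every profile. At every profile, each agent's utility is at least her average value for a room minus a $1/n$ share of the rent.
\end{corollary}

\begin{proof}
The proof of Theorem~\ref{thm:gs}, with quotas of one, gives a status quo $r$ and a division $u$. Relabeling the agents gives another such pair, and so does averaging over all $n!$ relabelings. The averaged status quo is the uniformly random assignment. Apply Lemma~\ref{lem:div} and add a $1/n$ share of the rent to every payment.
\end{proof}

\section{An example where ex post IR differs from interim IR}

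\subsection{Three agents with complementary goods}

There are three agents and six goods, the ordered pairs $(i,j)$ with $i\ne j$. The {\em row} of agent $i$ is $\{(i,j):j\ne i\}$, and her {\em column} is $\{(j,i):j\ne i\}$. Let $y_i$ indicate that her bundle is exactly her column. Let $e_i$ indicate that it is neither her row nor her column. An agent of type $(a,\kappa)$ has valuation $ay_i-\kappa e_i$. Types are i.i.d.\ as follows, with $\alpha=1/1000$:
$$\begin{array}{c|cccc}
\text{type}&L&H&Y&Z\\\hline
(a,\kappa)&(-8,20)&(6,20)&(3,20)&(1,-1)\\
\text{probability}&(1-2\epsilon)(1-\alpha)&(1-2\epsilon)\alpha&\epsilon&\epsilon
\end{array}$$
Adding $26|B|+\kappa$ to the value of each bundle $B$ makes the valuations monotone and zero on the empty bundle. This does not affect workability, since a common price per good can be absorbed in the payments.

If we keep only two outcomes, all rows and all columns, we obtain a public project in which $a$ is an agent's value net of her share of the cost.

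\begin{theorem}\label{thm:no}
For all small enough $\epsilon>0$, neither the exchange economy nor the public project has a workable status quo. This remains true if the mechanism may run a surplus.
\end{theorem}

\begin{proof}
We use only $u_i\ge0$ and $\sum_iu_i\le G_r$, together with efficiency and BIC. The status quo, the efficient allocation rule and the gains $u_i(t)$ then range over a compact set. The BIC constraints of the four types are weak inequalities that are continuous in $\epsilon$. So it suffices to show that these constraints have no solution at $\epsilon=0$.

At $\epsilon=0$, each agent faces two opponents of type $L$ or $H$. If either of them has $e_j=1$, welfare is at most $-20+6+6<0$, while the all-rows outcome has welfare zero. If both have $e_j=0$, they hold two rows or two columns, because one agent's row meets every other agent's column. The third agent then holds her row or her column accordingly. Thus the efficient outcome is all columns if $\sum_ia_i>0$, and all rows otherwise. There are no ties. A report of $Z$ leads to columns with probability $\alpha^2$, and a report of $Y$ does so with probability $2\alpha-\alpha^2$.

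Let $\rho_i$ and $\sigma_i$ be the means of $y_i$ and $e_i$ under the status quo. Put $\rho=\sum_i\rho_i$ and $\sigma=\sum_i\sigma_i$. For the public project, $\sigma=0$. On profiles of types $L$ and $H$,
$$G_r=\Big(\sum_ia_i\Big)^+-\sum_ia_i\rho_i+20\sigma.$$
The first term has mean $V=12\alpha^2+6\alpha^3$, and each $a_i$ has mean $\bar a=14\alpha-8$.

Let $U_i$ denote the interim gain of agent $i$. Types $L$ and $H$ can report $Z$, and type $H$ can report $Y$. Since $U_i(Z)\ge0$ and $U_i(Y)\ge0$, BIC gives
\begin{align}
U_i(a,20)&\ge(a-1)(\alpha^2-\rho_i)+21\sigma_i\qquad\text{for } a\in\{-8,6\},\label{eq:ic1}\\
U_i(H)&\ge3(2\alpha-\alpha^2-\rho_i).\label{eq:ic2}
\end{align}
The expected gains of the agents sum to at most $\E[G_r]$. By (\ref{eq:ic1}),
$$(\bar a-1)(3\alpha^2-\rho)+21\sigma\le V-\bar a\rho+20\sigma.$$
Rearranging,
\begin{equation}\label{eq:pin}
\rho+\sigma\le V+3\alpha^2(9-14\alpha)\le39\alpha^2.
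\end{equation}

So the status quo must be very close to all rows. By ex post IR, however, the gains of the $H$ types must come from profiles that contain an $H$ type. Such profiles have probability at most $3\alpha$. By (\ref{eq:ic2}),
$$9\alpha(2\alpha-\alpha^2)-3\alpha\rho\ \le\ \alpha\sum_iU_i(H)\ \le\ \E\big[G_r\,\one\{\text{some agent is } H\}\big]\ \le\ V+3\alpha(8\rho+20\sigma).$$
Dividing by $\alpha$ and using (\ref{eq:pin}), we get
$$6\alpha\le15\alpha^2+27\rho+60\sigma\le2355\alpha^2.$$
This is false for $\alpha=1/1000$.
\end{proof}

In both environments, the expected efficient allocation permits an efficient, BIC, budget balanced and interim IR mechanism \cite{SW11}. The obstacle is therefore ex post IR itself.

\subsection{The expected allocation can fail for two partners}\label{sec:sw}

Even when a workable status quo exists, it may differ from that of \cite{SW11}. Consider one asset and fix $0<\alpha<1/4$. Partner 1 has value $0$, $2$ or $5$, and partner 2 has value $6$, $4$ or $1$. For both, the respective probabilities are $1-\alpha-\epsilon$, $\epsilon$ and $\alpha$. By compactness we may again pass to $\epsilon=0$. The expected efficient allocation then gives partner 1 the share $\alpha^2$.

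Type $5$ of partner 1 can report $2$, and type $1$ of partner 2 can report $4$. Each of these types must therefore have an interim gain of at least $3(\alpha-\alpha^2)$. The profiles that contain one of them are $(5,1)$, $(5,6)$ and $(0,1)$, with gains from trade $4(1-\alpha^2)$, $\alpha^2$ and $\alpha^2$. Ex post IR and budget balance require
$$6\alpha^2(1-\alpha)\le4\alpha^2+2\alpha^3,$$
which is false for $\alpha<1/4$. So for small $\epsilon$ the expected allocation is not workable, while the shares of Theorem~\ref{thm:asset} are.

\appendix
\section{Appendix}

\subsection{Proof of the converse in Lemma~\ref{lem:div}}\label{app:conv}

Take a mechanism that shows $r$ to be workable. Its gains $u_i$ satisfy (\ref{eq:d1}). Let $q_i(t_i)\in\Delta(X)$ be the interim distribution of the outcome, and put
$$U_i(t_i)=\E_{t_{-i}}[u_i(t)],\qquad \bar G_i(t_i)=\E_{t_{-i}}[G_r(t)].$$
Both $\phi=U_i$ (by BIC) and $\phi=\bar G_i$ (by efficiency) satisfy
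$$\phi(t_i')\ge\phi(t_i)+(t_i'-t_i)\cdot(q_i(t_i)-r)\qquad\text{for all } t_i,t_i'\in T_i.$$
Along any segment in $T_i$, the two functions are therefore Lipschitz and have the same derivative almost everywhere. Since $T_i$ is convex, they differ by a constant. This is (\ref{eq:d2}). \qed

\subsection{Removing the null sets in Theorem~\ref{thm:border}}\label{app:null}

Choose Borel representatives of the $u_i$. On the null set where (\ref{eq:d1}) fails, reset $u_i=G_r/n$. Now (\ref{eq:d1}) holds everywhere. Let $c_i=\E[G_r-u_i]\ge0$, and let $N_i\subseteq T_i$ be the null set of types at which (\ref{eq:d2}) fails.

Outside $N_i$ we have $\bar G_i(t_i)\ge c_i$, because $u_i\ge0$. The function $\bar G_i$ is continuous, and $T_i\setminus N_i$ is dense in the support $T_i$. Hence $\bar G_i\ge c_i$ on all of $T_i$.

Consider a profile at which exactly one agent $i$ has $t_i\in N_i$. Split the amount $c_iG_r(t)/\bar G_i(t_i)$ equally among the other agents, and give the rest of $G_r(t)$ to agent $i$. If $\bar G_i(t_i)=0$, then $c_i=0$, and we take the amount to be zero. Leave all other profiles unchanged.

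Condition (\ref{eq:d1}) still holds. A type in $N_i$ almost surely faces opponents outside their exceptional sets, so it now satisfies (\ref{eq:d2}). For a type outside $N_i$, we have changed $u$ only on a null set of $t_{-i}$, so it continues to satisfy (\ref{eq:d2}). \qed

\end{document}
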